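\documentclass[onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The characteristic function of quantum heat at complex argument,\\
and the tail of the heat distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the probability of large energy changes in a bosonic bath
coupled linearly, at any strength, to a quantum system with finitely many levels.
The generating function of heat is known to be a Feynman-Vernon path integral with a
time shift. It is shown that an imaginary shift can be moved to the two ends of the paths.
The resulting formulas give necessary and sufficient conditions for the moments of heat
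to be finite, and the exact asymptotics of the tail for algebraic and exponential cutoffs.
In the Ohmic spin-boson model the heat exceeds $E$ with probability asymptotic to a positive
constant times $E^{\alpha-1}e^{-E/\omega_c}$, for every coupling $\alpha$, temperature and time.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
How much energy a small quantum system can give to its surroundings in a rare event
is a basic question of quantum thermodynamics. The standard model for such questions
is a system coupled linearly to harmonic oscillators which start in thermal
equilibrium. The oscillators can be eliminated exactly~\cite{FV}, but no closed form is known for
the remaining sum over the paths of the system, even when it has only two levels~\cite{Leggett}.

Heat $Q$ will here be the difference between two measurements of the bath energy, made at times
$0$ and $t$. Its generating function was written as a path integral in~\cite{Carrega,Funo}.
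Aurell~\cite{Aurell} found that this is the Feynman-Vernon integral with a time shift in
the terms that couple the forward path to the backward path. The time shift has since been extended to
anharmonic baths~\cite{AKG}, and the statistics of heat have been
computed approximately~\cite{ADM} and numerically~\cite{Popovic,Mandal}.

The closest earlier work on large values of $Q$ at fixed time is that of Benoist, Panati and
Raqu\'epas~\cite{BPR}, which builds on~\cite{BJPPP}. For bounded interactions they gave ultraviolet
conditions under which moments are bounded uniformly in time. They showed that such conditions are also
necessary, for moments integrated over an interval of time, in three exactly solvable models.
One of these is the van Hove model, where the distribution is compound Poisson.
The spin-boson interaction is unbounded and the model is not solvable, so it is not covered by these results.

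The first goal of this paper is to continue the time-shift formula to complex values of the shift.
The outcome, Eq.~\eqref{eq:main}, is an absolutely convergent path integral in which an
imaginary shift acts only on short end pieces of the paths. The second goal is to
obtain from the two formulas the behaviour of the distribution itself, without any approximation.
The moment criteria of~\cite{BPR} are extended to $d$-level systems, at fixed time,
in~\eqref{eq:moments}. The exact asymptotics of the tail are found
in~\eqref{eq:algebraic}, \eqref{eq:subohmic}, \eqref{eq:ohmic} and \eqref{eq:superohmic}.
For a spin coupled through $\sigma_z/2$ to a bath with spectral density $J$, two special cases are, as $E\to\infty$,
\begin{align}
\Prob(Q>E)&\sim \mathrm{const}\cdot E^{\alpha-1}e^{-E/\omega_c}
 &&\text{if } J(\omega)=2\alpha\omega e^{-\omega/\omega_c},\label{eq:intro1}\\
\Prob(Q>E)&\sim \kappa/(4E^{2})
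 &&\text{if } J(\omega)=\kappa\omega/(\omega^2+\omega_c^2).\label{eq:intro2}
\end{align}
Both hold for every $t>0$, temperature, coupling, tunnelling amplitude and bias, and the constant
in~\eqref{eq:intro1} is strictly positive. To my knowledge such asymptotics have been
available only when the distribution can be written down explicitly.

Section~\ref{sec:setting} recalls the time-shift formula in the form needed here, and
Section~\ref{sec:contour} derives its continuation. Section~\ref{sec:moments} treats the moments and
Section~\ref{sec:algebraic} algebraic cutoffs. Sections~\ref{sec:singular} and~\ref{sec:exponential}
treat exponential cutoffs.

\section{The generating function of quantum heat}
\label{sec:setting}
This Section contains known material. With $\hbar=1$ the total Hamiltonian is
\begin{equation}
H_S(\tau)+H_B+\hat X\sum_b g_b(a_b+a_b^\dagger),\qquad H_B=\sum_b\omega_b a_b^\dagger a_b .
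\end{equation}
Here $H_S(\tau)$ and $\hat X$ are Hermitian $d\times d$ matrices, and $H_S$ is continuous in time and includes any counter-term.
The spectral projections of $\hat X$ are $P_x$, and $\xi=\|\hat X\|$.
The initial state is $\rho\otimes\rho_B(\beta)$ with $0<\beta\le\infty$, and I assume $\Tr\rho\hat X^2>0$.
With $U$ the evolution up to time $t>0$, the generating function, summed over final states of the system, is
\begin{equation}
G(\nu)=\av{e^{i\nu Q}}=\Tr\big[e^{i\nu H_B}Ue^{-i\nu H_B}(\rho\otimes\rho_B)U^\dagger\big].
\end{equation}
Let $J(d\omega)=\sum_b g_b^2\,\delta_{\omega_b}(d\omega)$ and $n_\omega=(e^{\beta\omega}-1)^{-1}$.
Let $\mu$ be the measure on the real line which equals $(1+n_\omega)J$ on positive frequencies and the mirror
image of $n_\omega J$ on negative ones. The bath correlation function is $C(\tau)=\int e^{-i\omega\tau}\mu(d\omega)$.

The Dyson expansion in $H_S$ writes $U$ as a sum over paths. A path $X$ consists of $n$
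times $0<t_1<\dots<t_n<t$ and of the eigenvalues $x_0,\dots,x_n$ taken before, between and after these times. Its amplitude is
\begin{equation}
m(dX)=(-i)^nP_{x_n}H_S(t_n)P_{x_{n-1}}\cdots H_S(t_1)P_{x_0}\,dt_1\cdots dt_n .
\label{eq:m}
\end{equation}
The total variation $|m|$ of the paths of order $n$ is at most $d^{n+1}(t\max\|H_S\|)^n/n!$.
Every polynomial in $n$ is therefore integrable. Define
\begin{equation}
f_X(\omega)=-i\int_0^t e^{i\omega\tau}X_\tau\,d\tau,\qquad
S[X]=\int_0^t d\tau\int_0^\tau d\tau'\,X_\tau X_{\tau'}\,C(\tau-\tau').
\label{eq:fS}
\end{equation}
Along the path, oscillator $b$ is displaced by $g_bf_X(\omega_b)$ in the interaction picture, and the propagator
acquires the phase $-\im S[X]$. Conjugation by $e^{i\nu H_B}$ multiplies the displacement by $e^{i\nu\omega_b}$.
The thermal average of the two displacement operators then gives
\begin{equation}
G(\nu)=\iint\Tr\big[m(dY)^\dagger m(dX)\rho\big]
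\exp\Big\{-S[X]-S[Y]^*+\int e^{i\nu\omega}f_Y^*f_X\,d\mu\Big\}.
\label{eq:shift}
\end{equation}
The last term equals $\iint X_\tau Y_{\tau'}C(\tau'-\tau-\nu)\,d\tau d\tau'$. This is the time shift of~\cite{Aurell}.

From now on $J$ is any measure on $(0,\infty)$ such that
\begin{equation}
\int\frac{\mu(d\omega)}{1+|\omega|}<\infty ,
\label{eq:standing}
\end{equation}
which allows the Drude spectrum in~\eqref{eq:intro2}. In $S[X]$ the time integrals are then done before the frequency integral.
Take finite baths for which $\mu/(1+|\omega|)$ converges weakly. For each pair of paths the exponent in~\eqref{eq:shift} converges,
since all frequency integrands are continuous and $O(1/|\omega|)$. Its real part is at most zero, since
$\re S[X]=\frac12\|f_X\|^2$ with the norm of $L^2(\mu)$. By dominated convergence and L\'evy's continuity theorem the distributions
of heat converge, and~\eqref{eq:shift} is the characteristic function of the limit.

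It is useful to read~\eqref{eq:shift} as a scalar product, as in the thermofield approach of~\cite{Mandal}.
In the Fock space over $L^2(\mu)$ let $\cE(f)=\bigoplus_k f^{\otimes k}/\sqrt{k!}$, so that $(\cE(f),\cE(f'))=e^{(f,f')}$.
Let $K$ multiply the $k$-particle component by $\omega_1+\dots+\omega_k$. With the Hilbert-Schmidt product on matrices,
\begin{equation}
G(\nu)=(\Psi,e^{i\nu K}\Psi),\qquad \Psi=\int m(dX)\rho^{1/2}\otimes e^{-S[X]}\cE(f_X).
\label{eq:Psi}
\end{equation}
Hence $Q$ is distributed as the sum of the frequencies of a random number $N$ of quanta, whose law is given by the squared
components of $\Psi$. For a single path $e^{-S[X]}\cE(f_X)$ is a unit vector, and the quanta form a Poisson process of
intensity $|f_X|^2\mu$, with averages $\av{\cdot}_X$. For any function $F\ge0$ of the quanta the triangle inequality gives
\begin{equation}
\av{F}^{1/2}\le\int|m|(dX)\,\av{F}_X^{1/2}.
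\label{eq:triangle}
\end{equation}

Let finally $\Psi_{xx'}$ be the part of $\Psi$ that comes from paths with $X_0=x$ and $X_t=x'$. Its squared norm is the probability
that measurements of $\hat X$ at times $0$ and $t$ give $x$ and $x'$. The vectors
$\Psi^0=\sum x\Psi_{xx'}$ and $\Psi^t=\sum x'\Psi_{xx'}$ satisfy, in terms of Heisenberg operators,
\begin{equation}
\|\Psi^0\|^2+\|\Psi^t\|^2=\av{\hat X(0)^2}+\av{\hat X(t)^2}=:V>0,\qquad (\Psi^0,\Psi^t)=\av{\hat X(0)\hat X(t)} .
\end{equation}

\section{The time shift as a deformation of the paths}
\label{sec:contour}
Large $Q$ is governed by $\av{e^{\lambda Q}}$, that is, by the imaginary shift $\nu=-i\lambda$.
Integration by parts in~\eqref{eq:fS} gives
\begin{equation}
\omega f_X(\omega)=X_0-e^{i\omega t}X_t+\sum_{j=1}^n(x_j-x_{j-1})e^{i\omega t_j}.
\label{eq:parts}
\end{equation}
Every jump of the path thus contributes at high frequency. For the bath in~\eqref{eq:intro1}, the diagonal term
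of~\eqref{eq:shift} with $n$ spin flips grows as $(1-\lambda\omega_c)^{-\alpha(1+2n)}$ when $\lambda\to1/\omega_c$.
The singularity of the sum can therefore not be read off term by term.

The remedy is to leave the real time axis. Contours with imaginary pieces have been used for counting statistics
before, see~\cite{Cavina}, and for constant Hamiltonians the step below corresponds to
the use of energy conservation in~\cite{BJPPP}. What is needed here is a bound that is uniform in the path.

Assume that $H_S(\tau)$ extends to an entire function. It may for instance be constant, a linear sweep or a sinusoidal drive.
Let $h>0$ be such that $\int_1^\infty e^{\lambda\omega}J(d\omega)<\infty$ for all $\lambda<2h$.
Then $C$ is holomorphic for $|\im\tau|<2h$. Let $\gamma$ be the polygon
\[
0\ \to\ ih\ \to\ t+ih\ \to\ t .
\]
For paths on $\gamma$ define $m$, $f_X$ and $S[X]$ by~\eqref{eq:m} and~\eqref{eq:fS}, with all integrals ordered along $\gamma$. Put
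$M(dX)=m(dX)\rho^{1/2}e^{-S[X]}$. This measure has finite total variation, because
$|S[X]|\le\xi^2(t+2h)^2\sup_{|\im\tau|\le h}|C(\tau)|$.

The three sides of $\gamma$ give
\begin{equation}
f_X(\omega)=\frac{A_X(\omega)-e^{i\omega t}B_X(\omega)}{\omega}+e^{-h\omega}R_X(\omega),
\label{eq:AB}
\end{equation}
where
\begin{equation}
A_X=\omega\int_0^he^{-\omega y}X_{iy}\,dy,\qquad B_X=\omega\int_0^he^{-\omega y}X_{t+iy}\,dy,\qquad
R_X=-i\int_0^te^{i\omega\tau}X_{\tau+ih}\,d\tau .
\end{equation}
For $\omega>0$ the functions $A_X$ and $B_X$ are real, and
\begin{equation}
|A_X|\le\xi,\qquad|B_X|\le\xi,\qquad|R_X|\le\xi t,
\label{eq:ABbound}
\end{equation}
however many jumps the path has. We also have $|f_X|\le\xi(t+2h)\max(1,e^{-h\omega})$ for all real $\omega$.
The growth at negative frequencies is compensated by $n_{|\omega|}$, so that $\|f_X\|$ is bounded uniformly in the path.

Let $\varphi$ be a bounded function of $\omega$ with compact support. The scalar product of $\cE(\varphi)$ with~\eqref{eq:Psi} is
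\[
\int m(dX)\rho^{1/2}\exp\{-S[X]+(\varphi,f_X)\}.
\]
For fixed $n$ and $x_0,\dots,x_n$ the integrand is holomorphic in $t_1,\dots,t_n$ when these lie in the strip
$-h/4<\im\tau<5h/4$. Write the integral over ordered times as $\int_0^tdt_n\int_0^{t_n}dt_{n-1}\cdots\int_0^{t_2}dt_1$.
By Cauchy's theorem each integral in turn is independent of the route taken in the strip, and is holomorphic in the
remaining variables. All of them may therefore be taken along $\gamma$. The sum over $n$ converges absolutely on both contours, and
the vectors $\cE(\varphi)$ span a dense set. Hence
\begin{equation}
\Psi=\int M(dX)\otimes\cE(f_X),
\label{eq:Psigamma}
\end{equation}
and the same holds for each $\Psi_{xx'}$ separately.

Now define
\begin{equation}
\Lambda(\lambda)=\int_1^\infty e^{\lambda\omega}\,\frac{J(d\omega)}{\omega^2},
\end{equation}
and let $0\le\re\lambda\le2h$ and $\Lambda(\re\lambda)<\infty$. By~\eqref{eq:AB} and~\eqref{eq:ABbound},
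$\|e^{\lambda\omega/2}f_X\|$ is bounded uniformly in the path. The operator $e^{\lambda K/2}$ is closed and maps
$\cE(f)$ to $\cE(e^{\lambda\omega/2}f)$, so it can be taken under the integral in~\eqref{eq:Psigamma}. We arrive at
\begin{equation}
\av{e^{\lambda Q}}=\iint\big(M(dY),M(dX)\big)\exp\int e^{\lambda\omega}f_Y^*f_X\,d\mu ,
\label{eq:main}
\end{equation}
where the measure is finite and the exponent is bounded. For any real $\lambda>0$ with $\Lambda(\lambda)<\infty$ one may choose $h=\lambda/2$.
The cross-term between the horizontal sides is then $\int R_Y^*R_X\,d\mu$, which is the \emph{unshifted} Feynman-Vernon term.
The shift survives only in the vertical sides.

A first consequence is a bound uniform in time. Let $H_S$ be constant, $h=\lambda/2$, $\Lambda(\lambda)<\infty$ and
\begin{equation}
C_1:=\int_0^\infty\max_{|y|\le h}|C(\tau+iy)|\,d\tau<\infty .
\label{eq:L1}
\end{equation}
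The last condition holds for the bath in~\eqref{eq:intro1} when $\lambda<1/\omega_c$, since the integrand is then $O(\tau^{-2})$.
Fix the parts of $X$ and $Y$ on the four vertical sides. The total variation of their amplitudes and their interactions
with each other are bounded independently of $t$. Their interactions with the horizontal sides are terms
$\int F_+X\,d\tau$ and $\int F_-^*Y\,d\tau$ in the exponent, and involve $C$ only at $|\im\tau|\le h$. Hence $\int|F_\pm|\,d\tau\le4\xi hC_1$.
The remaining integral over the horizontal sides is a matrix element between two real-time evolutions in which
$H_S$ is replaced by $H_S+iF_\pm\hat X$. Each has norm at most $\exp(\xi\int|F_\pm|\,d\tau)$, for finite baths and therefore in the limit.
It follows that
\begin{equation}
\sup_{t>0}\,\av{e^{\lambda Q}}<\infty .
\label{eq:uniform}
\end{equation}

\section{The moments of quantum heat}
\label{sec:moments}
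In this Section and the next the paths are again on the real axis, and $H_S$ need only be continuous.
From~\eqref{eq:parts} and $|f_X|\le\xi t$ we have
\begin{equation}
|f_X(\omega)|^2\le\mathrm{const}\,\frac{(n+1)^2}{1+\omega^2}.
\label{eq:fbound}
\end{equation}
For $p>0$ one has $|Q|^p\le N^p\sum_i|\omega_i|^p$, and for a Poisson process
\[
\Big\langle N^p\sum_i|\omega_i|^p\Big\rangle_X=\av{(N+1)^p}_X\int|\omega|^p|f_X|^2\,d\mu .
\]
If $\int_1^\infty\omega^{p-2}J(d\omega)<\infty$ this is bounded by a polynomial in $n$, and~\eqref{eq:triangle} gives $\av{|Q|^p}<\infty$.

For the converse, let $\Psi_\omega$ be the integral in~\eqref{eq:Psi} with an extra factor $f_X(\omega)$.
This is the amplitude that remains when a quantum of frequency $\omega$ is removed from $\Psi$. Comparing components, for $F\ge0$,
\begin{equation}
\Big\langle\sum_iF(\omega_i;\text{the other quanta})\Big\rangle=\int\big(\Psi_\omega,F(\omega;\cdot)\Psi_\omega\big)\,\mu(d\omega).
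\label{eq:mecke}
\end{equation}
Insert~\eqref{eq:parts} in $\Psi_\omega$. Since $m$ has a density in the times $t_j$, the sum over $j$ gives the Fourier transform of an
integrable vector-valued function. By the Riemann-Lebesgue lemma it tends to zero in norm, and
\begin{equation}
\omega\Psi_\omega=\Psi^0-e^{i\omega t}\Psi^t+o(1),\qquad\omega\to\infty .
\label{eq:RL}
\end{equation}
The squared norm of the main term is
\begin{equation}
w(\omega)=V-2\re\big[e^{i\omega t}\av{\hat X(0)\hat X(t)}\big].
\end{equation}
Let $\Pi_\Omega$ project on the configurations with $|K|\le\Omega$ and no quantum above $\Omega$. It tends strongly to the identity as $\Omega\to\infty$.
Given $\delta>0$ we can thus fix $\Omega$ so that $\omega^2\|\Pi_\Omega\Psi_\omega\|^2\ge w(\omega)-\delta$ for all $\omega>\Omega$.
For $E>0$ take in~\eqref{eq:mecke} the function $F=1_{\omega>E+\Omega}\,\Pi_\Omega$. At most one quantum can then contribute, and if one does, $Q>E$.
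Since $\mu\ge J$ at positive frequencies,
\begin{equation}
\Prob(Q>E)\ge\int_{\omega>E+\Omega}\max\{w(\omega)-\delta,0\}\,\frac{J(d\omega)}{\omega^2}.
\label{eq:lower}
\end{equation}

Resonances have to be excluded, since $Q=0$ if $H_S=0$ and all bath frequencies are multiples of $2\pi/t$.
Assume therefore that at least one of the following holds:
\begin{enumerate}
\item[(a)] for large $\omega$, $J$ has a density and $J(\omega)/\omega^2$ is non-increasing;
\item[(b)] $2|\av{\hat X(0)\hat X(t)}|<V$.
\end{enumerate}
Write $T(E)=\int_{\omega>E}\omega^{-2}J(d\omega)$. In case (b), $w$ has a positive lower bound. In case (a), $w\ge V$ on an interval of length $\pi/t$ in every period,
and each such interval carries at least half the mass of the period that begins with it. In both cases~\eqref{eq:lower}
gives $\Prob(Q>E)\ge\mathrm{const}\cdot T(E+\Omega')$ for large $E$, with a positive constant and a fixed $\Omega'$.

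Together with the upper bounds above and in Section~\ref{sec:contour} this proves, for every $p>0$ and $\lambda>0$,
\begin{equation}
\av{|Q|^p}<\infty\iff\int_1^\infty\omega^{p-2}J(d\omega)<\infty,
\qquad\quad
\av{e^{\lambda Q}}<\infty\iff\Lambda(\lambda)<\infty .
\label{eq:moments}
\end{equation}
In the second equivalence $H_S$ is assumed entire. It shows that~\eqref{eq:main} covers every $\lambda>0$ at which the generating function exists.
The conditions in~\eqref{eq:moments} are the classical ones for an infinitely divisible law with L\'evy measure $J/\omega^2$~\cite{Sato}.

\section{The tail of quantum heat for an algebraic cutoff}
\label{sec:algebraic}
Let $J$ have a density with $J(\omega)\sim\kappa\omega^{-a}$ at infinity, where $\kappa,a>0$. Then $T(E)\sim\kappa E^{-a-1}/(a+1)$.
The argument follows the principle of a single big jump for compound Poisson laws~\cite{EGV}.
After the substitution $\omega=Ev$, the Riemann-Lebesgue lemma shows that the oscillating part of $w$ contributes $o(T(E))$
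to $\int_E^\infty w\,\omega^{-2}J\,d\omega$. Letting $\delta\to0$ in~\eqref{eq:lower} gives $\liminf\Prob(Q>E)/T(E)\ge V$.

For the upper bound fix $0<\eta<1$. By~\eqref{eq:mecke} and~\eqref{eq:RL}, the probability that some quantum exceeds $(1-\eta)E$ is at most
\[
\int_{(1-\eta)E}^\infty\|\Psi_\omega\|^2\,d\mu=(V+o(1))\,T((1-\eta)E).
\]
If $Q>E$ and there is no such quantum, then either two quanta exceed $E^{3/4}$, or $N>\eta E^{1/4}$.
For a single path, by~\eqref{eq:fbound} and Markov's inequality, these events have total probability at most
\[
\mathrm{const}\,(n+1)^4\,T(E^{3/4})^2+\av{N^k}_X\,(\eta E^{1/4})^{-k}.
\]
For $k>4(a+1)$ this is a polynomial in $n$ times $o(T(E))$. By~\eqref{eq:triangle} the same events have probability $o(T(E))$ in the state $\Psi$.
Letting $\eta\to0$ we obtain
\begin{equation}
\Prob(Q>E)\sim\Big(\av{\hat X(0)^2}+\av{\hat X(t)^2}\Big)\frac{\kappa}{(a+1)E^{a+1}} .
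\label{eq:algebraic}
\end{equation}
For $\hat X=\sigma_z/2$ the bracket is $1/2$, and the tail does not depend on $H_S$, $\rho$, $\beta$ or $t$. The case $a=1$ is~\eqref{eq:intro2}.
In a Drude bath the heat thus has infinite variance at every coupling and every $t>0$.

\section{The singularities of the generating function}
\label{sec:singular}
In the rest of the paper $H_S$ is entire and
\begin{equation}
J(\omega)=\kappa\,\omega^se^{-\lambda_c\omega}\quad\text{for }\omega\ge1,\qquad \kappa,s>0,\qquad\lambda_c=1/\omega_c,\qquad\alpha:=2\kappa\xi^2 .
\end{equation}
Below the reference frequency $1$ only~\eqref{eq:standing} is required. For $s=1$ and $\hat X=\sigma_z/2$, $\alpha$ is the usual coupling constant~\cite{Leggett}.
We take $h=\lambda_c/2$ and write~\eqref{eq:main} as
\begin{equation}
\cG(z):=\av{e^{(\lambda_c-z)Q}}=\iint\big(M(dY),M(dX)\big)\,e^{W(z)},\qquad0<\re z\le h .
\end{equation}
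Estimates written $O(\cdot)$ are uniform in the paths. With $I_a(z;u)=\int_1^\infty\omega^{a-1}e^{-z\omega}u(\omega)\,d\omega$, Eq.~\eqref{eq:AB} gives
\begin{equation}
W(z)=\kappa\big[I_{s-1}(z;A_XA_Y+B_XB_Y)-I_{s-1}(z-it;A_YB_X)-I_{s-1}(z+it;A_XB_Y)\big]+W_{\rm reg}(z).
\label{eq:W}
\end{equation}
The remainder collects the frequencies below $1$ and all terms with a factor $n_\omega$ or $e^{-h\omega}$. Its integrand decays exponentially.
Hence $W_{\rm reg}$ is holomorphic and $O(1)$, with its derivatives, in a strip slightly wider than $0\le\re z\le h$.

Two properties of~\eqref{eq:W} will be used. The first is a uniform estimate. For $\re\omega>0$ the functions $A_X$ and $B_X$ are holomorphic and bounded
by $\xi|\omega|/\re\omega$. By Cauchy's inequalities the functions $u$ in~\eqref{eq:W} satisfy $\omega^ju^{(j)}(\omega)=O(1)$ for every $j$.
For any such $u$ and $\re z>0$, split $I_a$ at $\omega_*=\max(1,1/|z|)$, and integrate the upper part by parts more than $\max(a,0)$ times.
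As $|z|\omega_*\ge1$, each boundary term and the remaining integral is $O(\omega_*^a)$. Therefore
\begin{equation}
|I_a(z;u)|\le\sup|u|\int_1^{\omega_*}\omega^{a-1}d\omega+O(\omega_*^a).
\label{eq:Ibound}
\end{equation}
Since $\partial_zI_a=-I_{a+1}$, this also bounds the derivatives of $W$.

The second property concerns a fixed pair of paths. A path is constant near both ends of $\gamma$, so $A_X\to X_0$ and $B_X\to X_t$ exponentially fast as $\omega\to\infty$.
Further, $I_{s-1}(z;1)$ differs by an entire function from
\begin{equation}
L(z)=\Gamma(s-1)\,z^{1-s}\quad(s\ne1),\qquad L(z)=-\log z\quad(s=1).
\end{equation}
Hence, up to a function holomorphic in a neighbourhood of the imaginary axis,
\begin{equation}
W(z)\simeq\kappa\big[(X_0Y_0+X_tY_t)L(z)-Y_0X_t\,L(z-it)-X_0Y_t\,L(z+it)\big].
\label{eq:Wfixed}
\end{equation}
The singular terms involve only the end points of the paths.

For the remainder of this Section let $s\ge1$, so that $L(\epsilon)\to\infty$ as $\epsilon\downarrow0$. The coefficient of $L(z)$ in~\eqref{eq:Wfixed} is at most $\alpha$.
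It equals $\alpha$ exactly when $X_0=Y_0$ and $X_t=Y_t$ both have modulus $\xi$, and such pairs will be called extremal.
For them $W(z)-\alpha L(z)$ has a limit $W^0$ at $z=0$. By~\eqref{eq:ABbound} and~\eqref{eq:Ibound}, $\re W(\epsilon)\le\alpha L(\epsilon)+O(1)$ for all pairs.
Dominated convergence gives
\begin{equation}
c:=\lim_{\epsilon\downarrow0}e^{-\alpha L(\epsilon)}\cG(\epsilon)=\iint_{\rm extremal}\big(M(dY),M(dX)\big)e^{W^0}
=\sum_{|x|=|x'|=\xi}\ \lim_{\epsilon\downarrow0}\,e^{-\alpha L(\epsilon)}\big\|e^{(\lambda_c-\epsilon)K/2}\Psi_{xx'}\big\|^2 .
\label{eq:c}
\end{equation}

The measure $M$ is complex, and it remains to show that $c$ does not vanish by cancellation.
Suppose $\Psi_{xx'}\ne0$ with $|x|=|x'|=\xi$, and restrict $M$ to these end points.
Choose a matrix $v$ of unit norm and a bounded $\varphi$ of compact support such that $(v\otimes\cE(\varphi),\Psi_{xx'})\ne0$.
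Let $\theta$ be a smooth function with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.
Put $\theta_\Omega(\omega)=\theta(\omega/\Omega)$, with $\Omega\ge1$ beyond the support of $\varphi$, and define
\[
p(\omega)=\frac{x-x'e^{i\omega t}}{\omega},\qquad
\varphi_\epsilon=e^{-(\lambda_c-\epsilon)\omega/2}\varphi+e^{(\lambda_c-\epsilon)\omega/2}\theta_\Omega\,p .
\]
Then $(\varphi_\epsilon,e^{(\lambda_c-\epsilon)\omega/2}f_X)=(\varphi,f_X)+Z+\Delta_X$, where
\[
Z=\int\theta_\Omega|p|^2e^{(\lambda_c-\epsilon)\omega}d\mu,\qquad
\Delta_X=\int\theta_\Omega\,p^*(f_X-p)\,e^{(\lambda_c-\epsilon)\omega}d\mu .
\]
At fixed $\Omega$ we have $Z=\alpha L(\epsilon)+O(1)$, by~\eqref{eq:Ibound}, and $\|\varphi_\epsilon\|^2\le Z+O(1)$.
The Cauchy-Schwarz inequality with the vector $v\otimes\cE(\varphi_\epsilon)$ therefore gives
\begin{equation}
e^{-\alpha L(\epsilon)}\big\|e^{(\lambda_c-\epsilon)K/2}\Psi_{xx'}\big\|^2\ge c_\Omega\,\Big|\int\big(v,M(dX)\big)\,e^{(\varphi,f_X)+\Delta_X}\Big|^2,
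\label{eq:CS}
\end{equation}
with $c_\Omega>0$ independent of $\epsilon$. The part of $\Delta_X$ that neither oscillates nor carries an exponentially small factor is
\[
\kappa\int\theta_\Omega\,\omega^{s-2}e^{-\epsilon\omega}\big[x(A_X-x)+x'(B_X-x')\big]d\omega .
\]
It is at most zero, because $|A_X|,|B_X|\le\xi=|x|=|x'|$. The oscillating terms are $O(1)$ by~\eqref{eq:Ibound}, uniformly in $\Omega$ and $\epsilon$,
because $\omega^j\theta_\Omega^{(j)}$ is bounded uniformly in $\Omega$. The other terms are also $O(1)$. So $|e^{\Delta_X}|$ is uniformly bounded.
For a fixed path $f_X-p$ decays exponentially, and $\Delta_X$ tends to zero when first $\epsilon\to0$ and then $\Omega\to\infty$.
In this double limit the integral in~\eqref{eq:CS} tends to $(v\otimes\cE(\varphi),\Psi_{xx'})\neq0$.
For some finite $\Omega$ its limit as $\epsilon\to0$ is therefore non-zero. We have shown that
\begin{equation}
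c>0\iff\Psi_{xx'}\ne0\ \text{ for some }x,x'\text{ with }|x|=|x'|=\xi .
\label{eq:positive}
\end{equation}
The condition says that measurements of $\hat X$ at times $0$ and $t$ can both give a value of largest modulus.
It always holds when $\hat X^2$ is a multiple of the identity, as in the spin-boson model.

\section{The tail of quantum heat for an exponential cutoff}
\label{sec:exponential}
We invert $\cG$ with band-limited test functions, as in the local limit theorem of Stone~\cite{Stone}.
The two evaluations below are the usual ones for algebraic singularities and for saddle points~\cite{FS}.
For $l=0$ or $2$ the measure $P_\epsilon(dq)=q^le^{(\lambda_c-\epsilon)q}\Prob(Q\in dq)$ is positive, and its Fourier transform is $\cG^{(l)}(\epsilon-i\nu)$.
Let $\chi$ be real, continuous and integrable, and let $\hat\chi(\nu)=\int\chi(y)e^{-i\nu y}dy$ have compact support. Then
\begin{equation}
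\int\chi(q-E)\,P_\epsilon(dq)=\frac1{2\pi}\int\hat\chi(\nu)\,e^{-i\nu E}\,\cG^{(l)}(\epsilon-i\nu)\,d\nu .
\label{eq:inv}
\end{equation}
The quantity we want is
\begin{equation}
\Prob(Q>E)=E^{-l}e^{-(\lambda_c-\epsilon)E}\int k_E(q-E)\,P_\epsilon(dq),\qquad
k_E(y)=1_{y>0}\,(1+y/E)^{-l}e^{-(\lambda_c-\epsilon)y}.
\label{eq:want}
\end{equation}
We will let $\epsilon\to0$ as $E\to\infty$. For any small $\eta>0$, $k_E$ then eventually lies between the two functions $1_{y>0}\,e^{-(\lambda_c\pm\eta)y}$.
Graham and Vaaler~\cite{GV} proved that a one-sided decaying exponential has majorants and minorants in the class of $\chi$
which are arbitrarily close to it in $L^1$. Our asymptotic formulas for~\eqref{eq:inv} will be linear in finitely many values $\hat\chi(\nu)$,
with coefficients that are bounded after normalization. As $P_\epsilon$ is positive, they carry over to $k_E$, with $\hat\chi(\nu)$ replaced by $1/(\lambda_c+i\nu)$.

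Consider first $s\le1$, and take $l=2$ and $\epsilon=1/E$. The integrand of $\cG''$ is $(W''+W'^2)e^W$.
By~\eqref{eq:Ibound} it is $O(1)$ away from the three points $\zeta=0,\,it,\,-it$. Near such a point
\[
W'=O(|z-\zeta|^{-s}),\qquad W''=O(|z-\zeta|^{-s-1}).
\]
If $s<1$, then $e^W=O(1)$. If $s=1$, then $e^W=O(|z|^{-\alpha})$ near $0$ and $e^W=O(|z\mp it|^{-\alpha/2})$ near $\pm it$.
Set $r=s+1$ for $s<1$ and $r=\alpha+2$ for $s=1$. In both cases $r>1$, and the integrand is $O(|z-\zeta|^{-r})$ near each $\zeta$.
Dominated convergence and~\eqref{eq:Wfixed} show that
\begin{equation}
(z-\zeta)^r\,\cG''(z)\to\Gamma(r)\,d_\zeta\qquad(z\to\zeta,\ \re z>0),
\end{equation}
with the following coefficients. For $s=1$ only extremal pairs contribute, and only at $\zeta=0$. They give $\alpha(\alpha+1)c$, so that
\[
d_0=c/\Gamma(\alpha),\qquad d_{\pm it}=0 .
\]
For $s<1$ only $W''$ contributes, and $L''(z)=\Gamma(s+1)z^{-s-1}$. Since now $\Lambda(\lambda_c)<\infty$, the vectors
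$\Phi^0=e^{hK}\Psi^0$ and $\Phi^t=e^{hK}\Psi^t$ exist, and
\[
d_0=\kappa\big(\|\Phi^0\|^2+\|\Phi^t\|^2\big),\qquad d_{it}=d_{-it}^*=-\kappa\,(\Phi^0,e^{-itK}\Phi^t).
\]

Near $\nu=i\zeta$ in~\eqref{eq:inv} substitute $\nu=i\zeta+v/E$, so that $z-\zeta=(1-iv)/E$.
After division by $E^r$ the integrand is dominated by a multiple of the integrable function $|1-iv|^{-r}$, and
$\frac1{2\pi}\int e^{-iv}(1-iv)^{-r}dv=e^{-1}/\Gamma(r)$. The rest of the $\nu$ axis contributes $O(1)$. Thus~\eqref{eq:inv} equals
\[
e^{-1}E^{r-1}\Big[\sum_\zeta d_\zeta\,e^{\zeta E}\,\hat\chi(i\zeta)+o(1)\Big].
\]
Inserting this in~\eqref{eq:want} gives for a sub-Ohmic bath, $0<s<1$,
\begin{equation}
\Prob(Q>E)=\kappa\,E^{s-2}e^{-E/\omega_c}
\bigg[\frac{\|\Phi^0\|^2+\|\Phi^t\|^2}{\lambda_c}-2\re\frac{e^{iEt}\,(\Phi^0,e^{-itK}\Phi^t)}{\lambda_c-it}+o(1)\bigg].
\label{eq:subohmic}
\end{equation}
The bracket stays away from zero, since $\Phi^0\ne0$ and $|\lambda_c-it|>\lambda_c$. For an Ohmic bath, $s=1$, it gives
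\begin{equation}
\Prob(Q>E)=\frac{\omega_c\,(c+o(1))}{\Gamma(\alpha)}\,E^{\alpha-1}e^{-E/\omega_c}.
\label{eq:ohmic}
\end{equation}

Consider next $s>1$, and take $l=0$. Let $b=\alpha\Gamma(s)$, and choose the saddle point $\epsilon=(b/E)^{1/s}$, at which $-\alpha L'(\epsilon)=E$.
Put $\sigma^2=\alpha L''(\epsilon)=sb\,\epsilon^{-s-1}$. For $|\nu|\le t/2$, Eqs.~\eqref{eq:W} and~\eqref{eq:Ibound} give
\[
\re W(\epsilon-i\nu)\le\alpha\int_1^\infty\omega^{s-2}e^{-\epsilon\omega}|\cos\nu\omega|\,d\omega+O(1)
\le\alpha L(\epsilon)-c_1\min\big(\sigma^2\nu^2,\epsilon^{1-s}\big)+O(1),
\]
with a constant $c_1>0$. In the second step $1-|\cos\nu\omega|\ge\frac12\sin^2\nu\omega$ was used on $1/\epsilon\le\omega\le2/\epsilon$.
For $|\nu|>t/2$ the first term in~\eqref{eq:W} is $O(1)$, and so is at least one of the next two. Hence $\re W\le\frac12\alpha L(\epsilon)+O(1)$ there.
The region $|\nu|>\epsilon$ therefore contributes $o(e^{\alpha L(\epsilon)}/\sigma)$ to~\eqref{eq:inv}.

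In the region $|\nu|\le\epsilon$ substitute $\nu=v/\sigma$. The bound above then dominates $e^{W-\alpha L(\epsilon)}$ by a Gaussian in $v$. For fixed $v$,
\[
\alpha L(\epsilon-i\nu)=\alpha L(\epsilon)+i\nu E-v^2/2+O(\epsilon^{(s-1)/2}).
\]
By~\eqref{eq:Wfixed}, $e^{W-\alpha L(\epsilon)-i\nu E}$ tends to $e^{W^0-v^2/2}$ for extremal pairs and to zero for all others.
So~\eqref{eq:inv} equals $e^{\alpha L(\epsilon)}(c\,\hat\chi(0)+o(1))/(\sqrt{2\pi}\sigma)$. For a super-Ohmic bath, $s>1$, Eq.~\eqref{eq:want} now gives
\begin{equation}
\Prob(Q>E)=\frac{\omega_c\,b^{1/(2s)}\,(c+o(1))}{\sqrt{2\pi s}}\;E^{-(s+1)/(2s)}
\exp\Big\{-\frac{E}{\omega_c}+\frac{s}{s-1}\,b^{1/s}E^{(s-1)/s}\Big\}.
\label{eq:superohmic}
\end{equation}

In~\eqref{eq:ohmic} and~\eqref{eq:superohmic} the system Hamiltonian, the initial state, the temperature and the time enter only through $c$,
which is positive under the condition in~\eqref{eq:positive}. In particular the exponent in~\eqref{eq:intro1} is the same as without tunnelling,
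and it does not change form at $\alpha=1/2$ or at $\alpha=1$. As a check, for the bath in~\eqref{eq:intro1} with $H_S=0$ and $\beta=\infty$ the sum over paths is trivial, and
\[
\cG(z)=\Big(\frac{1+t^2/z^2}{1+\omega_c^2t^2}\Big)^{\alpha/2}.
\]
This has the singularity $c\,z^{-\alpha}$ with $c=[t^2/(1+\omega_c^2t^2)]^{\alpha/2}$, in agreement with~\eqref{eq:c}.
For general $H_S$ I have no closed form for $c$ beyond~\eqref{eq:c}. All the tail asymptotics concern $E\to\infty$ at fixed $t$,
and only~\eqref{eq:uniform} is claimed to be uniform in time. For Gaussian and hard cutoffs, Eqs.~\eqref{eq:main} and~\eqref{eq:moments}
apply, but the exact form of the tail is not determined here.

\end{document}
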